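\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textbf{\roman*)},leftmargin=0.8cm}
\setlist[itemize]{label=$\blacktriangleright$,leftmargin=0.6cm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Ulam's history-dependent sequence:\\ almost sure growth and log-normal fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

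\begin{abstract}
Ulam's history-dependent sequence is defined by $X_1=1$ and $X_{n+1}=X_n+X_{\U[n+1]}$, where $\U[n+1]$ is uniform on $\{1,\dots,n\}$. Its mean is $\exp\{(2+o(1))\sqrt n\}$, and earlier rigorous results concern its integer moments. We determine its pathwise behavior. We prove that $n^{-1/2}\log X_n$ converges almost surely to a constant $\lambda$ with $\pi/\sqrt3\le\lambda<1.93$, and that $\log X_n$ has Brownian fluctuations of order $n^{1/4}$. This confirms predictions of Ben-Naim and Krapivsky. We also obtain a law of the iterated logarithm, the growth rate of all real moments and a large deviation principle. The recalled term may be multiplied by an independent echo $\xi\ge0$, in which case $\lambda$ is finite if and only if $\E\log^2(1+\xi)<\infty$. The proofs use products of echoes along lines of memory, an embedding in continuous time and an additive martingale.
\end{abstract}

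\section{Introduction}

In 1969, Beyer, Schrandt and Ulam \cite{BSU} used a computer to explore random variants of the Fibonacci recursion whose summands are drawn from the whole past. One of them, now called the \emph{Ulam--Kac adder}, starts at $1$ and forms each new term by adding to the last one a term chosen uniformly among all those produced so far. The basic question is how fast a realization of this sequence grows. Two kinds of answers are available.
\begin{itemize}
\item \emph{Moments.} Kac \cite{Kac} analyzed the first two moments, which satisfy $\log\E X_n\sim2\sqrt n$ and $\log\E X_n^2\sim\sqrt{(10+2\sqrt{17})n}$. Krasikov, Rodgers and Tripp \cite{KRT} allowed a constant factor in front of the recalled term. Clifford and Stirzaker \cite{CS} introduced versions driven by Poisson processes and studied their moments. Bonner \cite{Bonner} proved that $n^{-1/2}\log\E X_n^q$ converges for every integer $q\ge1$.
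\item \emph{Simulations.} Ben-Naim and Krapivsky \cite{BK} observed that the moments do not describe a typical realization. They predicted that $X_n$ grows like $\exp(\lambda\sqrt n)$ with $\lambda\approx1.89$, and that its distribution is asymptotically log-normal.
\end{itemize}
To our knowledge, neither the existence of $\lambda$ nor the log-normal law has been proved. We establish both here.

Ulam's sequence is a relative of the \emph{random walk with echoed steps} of Portillo del Valle \cite{PdV}. That walk adds a random multiple, or \emph{echo}, of a uniformly chosen past step, whereas Ulam's sequence adds a past position. We keep the echoes and study
\begin{equation}\label{eq:model}
X_1=1,\qquad X_{n+1}=X_n+\xi_{n+1}X_{\U[n+1]}\quad(n\ge1).
\end{equation}
Here $\U[n+1]$ is uniform on $\{1,\dots,n\}$, the $\xi_n$ are copies of a variable $\xi$, and all of these are independent. Ulam's case is $\xi\equiv1$. If $m_1=\E\xi$ is finite, taking expectations in \eqref{eq:model} and using induction gives
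\[
\E X_n=\sum_{j=0}^{n-1}\binom{n-1}{j}\frac{m_1^j}{j!}=\exp\big\{(2\sqrt{m_1}+o(1))\sqrt n\big\}.
\]
We always assume that $0\le\xi<\infty$ and $\p(\xi>0)>0$. Some statements also require
\begin{equation}\label{eq:B}
\xi\le K\quad\text{a.s., for some constant }K.\tag{B}
\end{equation}
Let us write
\[
\Phi(y)=\int_0^y\frac{\log(1+x)}{x}\dd x\qquad\text{and}\qquad\D=\E\Phi(\xi).
\]
The function $\Phi(y)-\frac12\log^2(1+y)$ is non-negative and bounded, and $\Phi(1)=\pi^2/12$. Our first result gives the almost sure growth.

\begin{theorem}\label{thm:growth}
There is a constant $\lambda\in(0,\infty]$ such that
\[
\lim_{n\to\infty}\frac{\log X_n}{\sqrt n}=\lambda\quad\text{a.s.}
\]
It has the following properties.
\begin{enumerate}
\item $2\sqrt\D\le\lambda\le4\sqrt\D$. In particular, $\lambda<\infty$ if and only if $\E\log^2(1+\xi)<\infty$.
\item If $m_1<\infty$, then $\lambda<2\sqrt{m_1}$.
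\item If $\xi\equiv1$, then $\pi/\sqrt3\le\lambda<1.93$.
\end{enumerate}
\end{theorem}

For the walk with echoed steps, the mean gives the right order of growth under a condition on $\E[\xi\log\xi]$ \cite{PdV}. Part ii) shows that this never happens for \eqref{eq:model}. The next result is the log-normal law, in functional form. Set $X_0=1$.

\begin{theorem}\label{thm:fluct}
Assume \eqref{eq:B}. There is a constant $\sigma\in(0,\infty)$ such that the following hold.
\begin{enumerate}
\item With $B$ a standard Brownian motion, there is the convergence in law in $D[0,1]$
\[
\bigg(\frac{\log X_{\lfloor nu\rfloor}-\lambda\sqrt{nu}}{n^{1/4}}\bigg)_{u\in[0,1]}\Longrightarrow\big(\sigma B_{\sqrt u}\big)_{u\in[0,1]}.
\]
\item For either sign, $\displaystyle\limsup_{n\to\infty}\frac{\pm(\log X_n-\lambda\sqrt n)}{n^{1/4}\sqrt{2\log\log n}}=\sigma$ a.s.
\item $\E\log X_n=\lambda\sqrt n+O(\log^5n)$ and $\Var(\log X_n)\sim\sigma^2\sqrt n$.
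\end{enumerate}
\end{theorem}

Lastly, we extend the theorem of \cite{Bonner} from positive integers to all real exponents and relate the moments to the pathwise constants.

\begin{theorem}\label{thm:moments}
Assume \eqref{eq:B}. For every $q\in\R$, the limit $\Lambda(q)=\lim_nn^{-1/2}\log\E X_n^q$ exists and is finite.
\begin{enumerate}
\item $\Lambda(q)=\lambda q+\frac12\sigma^2q^2+o(q^2)$ as $q\to0$, and $\Lambda(q)/q$ is strictly increasing on $\R\setminus\{0\}$.
\item The sequence $n^{-1/2}\log X_n$ satisfies a large deviation principle with speed $\sqrt n$ and good rate function $\Lambda^*(x)=\sup_q\{qx-\Lambda(q)\}$.
\end{enumerate}
\end{theorem}

The proof has parallels in \cite{PdV}. There the walk is written as a sum of products of echoes along the lines of its memory tree. The tree is embedded in a time-homogeneous model in continuous time, where an additive martingale decides whether the mean is typical, and cutting the tree produces independent components. In \eqref{eq:model} every term has two parents, so lines of memory merge and the branching property is lost. The homogeneous model becomes a Poisson process of intervals, the embedding holds up to a power of $\log n$, and we cut at deterministic times.

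Section \ref{sec:prelim} represents $X_n$ as a sum over families of disjoint intervals. Section \ref{sec:poisson} treats the Poisson model and Section \ref{sec:link} couples it with \eqref{eq:model}. The theorems are proved in Section \ref{sec:proofs}. We have no closed form for $\lambda$ or $\sigma$, but Section \ref{sec:constants} describes them in terms of random interval graphs.

Several other ingredients have precedents. Poisson versions of \eqref{eq:model} are due to \cite{CS}. The largest disjoint family among random intervals was studied by Justicz, Scheinerman and Winkler \cite{JSW}. The condition in Theorem \ref{thm:growth}i) parallels the second moment condition of Foss, Martin and Schmidt \cite{FMS} for long-range last-passage percolation. Dyadic splitting of nearly additive functionals is a classical route to limit theorems; see Le Gall \cite{LG} and Mathieu and Sisto \cite{MS}.

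\section{Preliminaries}\label{sec:prelim}

Unfolding \eqref{eq:model} expresses $X_n$ as a sum over lines going from $n$ back to $1$. From $k+1$, a line either moves to $k$, or jumps to $\U[k+1]$ and collects the factor $\xi_{k+1}$. A line is determined by its jumps, which span disjoint open intervals. For example, if $(\U[2],\dots,\U[5])=(1,1,3,2)$, the intervals are $(1,2)$, $(1,3)$, $(3,4)$ and $(2,5)$. They have $8$ disjoint subfamilies, counting the empty one, and Ulam's sequence reads $1,2,3,6,8$.

A \emph{configuration} $\omega$ is a family of bounded open intervals $I\subset[0,\infty)$ with weights $\xi_I\ge0$, finitely many of which lie in any bounded window. A \emph{chain} is a subfamily of pairwise disjoint intervals. Let $N_\omega(a,b)$ be the number of intervals contained in $[a,b]$, and let
\[
Z_\omega(a,b)=\sum_{\text{chains }\mathcal C\text{ in }[a,b]}\ \prod_{I\in\mathcal C}\xi_I\ \ge1 .
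\]
For $I=(s,t)$ we write $Z_\omega(I)=Z_\omega(s,t)$ and $|I|=t-s$.

\begin{lemma}\label{lem:det}
Suppose that all weights are at most $K$, and let $a\le b\le c$.
\begin{enumerate}
\item $Z_\omega(a,b)Z_\omega(b,c)\le Z_\omega(a,c)\le Z_\omega(a,b)Z_\omega(b,c)\,(1+KN_\omega(a,c))$.
\item If $\omega'\subset\omega$, then
\[
0\le\log Z_\omega(a,b)-\log Z_{\omega'}(a,b)\le\sum_{I\in\omega\setminus\omega',\ I\subset[a,b]}\log\Big(1+\frac{\xi_I}{Z_{\omega'}(I)}\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The chains that do not cover $b$ contribute $Z_\omega(a,b)Z_\omega(b,c)$ to $Z_\omega(a,c)$. Those that cover $b$ with a given interval $I=(s,t)$ contribute $\xi_IZ_\omega(a,s)Z_\omega(t,c)\le KZ_\omega(a,b)Z_\omega(b,c)$. This proves i).

Adding $I=(s,t)\subset[a,b]$ to a configuration $\omega''\supset\omega'$ increases $Z_{\omega''}(a,b)$ by $\xi_IZ_{\omega''}(a,s)Z_{\omega''}(t,b)$. By i), this is at most $\xi_IZ_{\omega''}(a,b)/Z_{\omega'}(I)$. Adding the intervals one at a time gives ii).
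\end{proof}

Put $x_k=2\sqrt k$ for $k\ge0$. Two random configurations will be used.
\begin{itemize}
\item The \emph{memory configuration} consists of the intervals $\hat I_k=(x_{\U[k+1]},x_{k+1})$, $k\ge1$, with weights $\xi_{k+1}$. Its functionals carry a hat. Splitting the chains in $[0,x_{n+1}]$ according to whether they use $\hat I_n$ recovers \eqref{eq:model}, so
\[
X_n=\hat Z(0,x_n).
\]
\item The \emph{Poisson configuration} consists of the intervals $(s,t)$ given by a Poisson process on $\{0\le s<t\}$ with intensity $\mathrm{d}s\dd t$, with independent weights distributed as $\xi$. Its functionals carry no hat, and $Z_t=Z(0,t)$. Note that $Z(a,a+t)$ has the law of $Z_t$.
\end{itemize}

Until the end of Section \ref{sec:link} we assume \eqref{eq:B}. The letters $C,c$ denote positive constants that depend only on $K$ and the law of $\xi$. The next lemma is checked in Appendix \ref{app}.

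\begin{lemma}\label{lem:basic}
Both configurations have the following properties.
\begin{enumerate}
\item Their restrictions to windows with disjoint interiors are independent.
\item $\E\e^{\theta N(a,b)}\le\exp\{3(b-a)^2(\e^\theta-1)\}$ whenever $b-a\ge1$ and $\theta\ge0$.
\item $\sup_{a\ge0}\E[1/Z(a,a+8)]<1$. Hence $\E[1/Z(a,b)]\le C\e^{-c(b-a)}$.
\end{enumerate}
\end{lemma}

Since $0\le\log Z(a,b)\le N(a,b)\log(1+K)$, part ii) shows that, for fixed $L$, every exponential moment of $\log Z(a,a+L)$ is bounded uniformly in $a$.

\section{The case of Poisson memory}\label{sec:poisson}

Write $g(t)=\E\log Z_t$ and $v(t)=\Var(\log Z_t)$. The goal of this section is the following statement.

\begin{proposition}\label{prop:poisson}
There are constants $\gamma,\tau\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item $0\le\gamma t-g(t)\le C\log t$ for $t\ge2$, and $v(t)/t\to\tau^2$.
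\item As $T\to\infty$, the process $T^{-1/2}(\log Z_{Tu}-\gamma Tu)$, $u\in[0,1]$, converges in law to $\tau B$. For either sign, $\limsup_t\pm(\log Z_t-\gamma t)/\sqrt{2t\log\log t}=\tau$ a.s.
\item With $\kappa=\E\log(1+\xi)$ and $y=\kappa/(\kappa+m_1)$,
\[
\gamma^2\ge\D\qquad\text{and}\qquad\gamma(\sqrt{m_1}-\gamma)\ge\E[y\xi-\Phi(y\xi)].
\]
\end{enumerate}
\end{proposition}

Parts i) and ii) are obtained by cutting time into blocks, and part iii) by an additive martingale.

\subsection{Cutting the memory into independent blocks}

This subsection applies to both configurations. A bar denotes centering, $\bar Y=Y-\E Y$. We use the sub-Gaussian norm $\|Y\|_*=\sup_{p\ge2}p^{-1/2}\|Y\|_p$ and its standard properties \cite[Sections 2.5--2.6]{V}. With absolute constants, $\E\e^{Y^2}\le\e^6$ implies $\|Y\|_*\le C$, and
\begin{equation}\label{eq:subg}
\p(|Y|>u)\le2\e^{-cu^2/\|Y\|_*^2},\qquad\E\e^{\theta\bar Y}\le\e^{C\theta^2\|\bar Y\|_*^2},\qquad\Big\|\max_{k\le n}\Big|\sum_{i\le k}\bar Y_i\Big|\Big\|_*^2\le C\sum_{i\le n}\|Y_i\|_*^2 .
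\end{equation}
In the last bound the $Y_i$ are independent, and the maximum is handled by Doob's $L^p$ inequality.

Fix a block length $L\ge2$ and set
\[
A_i=\log Z((i-1)L,iL),\qquad S_k=A_1+\dots+A_k,\qquad\Delta_k=\log Z(0,kL)-S_k\ge0 .
\]
The $A_i$ are independent, and $\Delta_k$ measures what is lost by cutting.

\begin{lemma}\label{lem:blocks}
For all $n\ge1$ and $L\ge2$,
\[
\E\Delta_n\le Cn\log L\qquad\text{and}\qquad\Big\|\max_{k\le n}|\bar\Delta_k|\Big\|_*\le C\sqrt n\,\log L .
\]
\end{lemma}
\begin{proof}
For a window $[a,c]$ of length $w\ge2$, let $N=N(a,c)$ and $G(a,c)=\log(1+KN)$. Lemma \ref{lem:basic}ii) gives $\E\e^{N/w^2}\le\e^6$, and $G(a,c)\le\log(1+Kw^2)+(N/w^2)^{1/2}$. Thus
\begin{equation}\label{eq:G}
\|G(a,c)\|_*\le C\log w .
\end{equation}
Call $\log Z(a,c)-\log Z(a,b)-\log Z(b,c)$ the \emph{defect} of $[a,c]$ at $b$. By Lemma \ref{lem:det}i), it lies in $[0,G(a,c)]$.

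For $i,j\ge1$, let $D_{j,i}$ be the defect of the dyadic window $[(i-1)2^jL,i2^jL]$ at its midpoint. For fixed $j$ these variables are independent, and $\|D_{j,i}\|_*\le Cj\log L$. Let $k\le n$. The binary expansion of $k$ divides $[0,kL]$ into at most $1+\log_2n$ maximal dyadic windows, one of which may be a single block. Separate them, and then halve each of them repeatedly down to length $L$. This gives
\[
\Delta_k=\sum_{j\ge1}\ \sum_{i\le k/2^j}D_{j,i}+\Delta_k',\qquad0\le\Delta_k'\le G(0,nL)\log_2n .
\]
By \eqref{eq:G} and the last bound in \eqref{eq:subg}, the two quantities in the statement are at most
\[
C\log L\sum_{j\ge1}j\,n2^{-j}+C\log n\log(nL)\quad\text{and}\quad C\log L\sum_{j\ge1}j\sqrt{n2^{-j}}+C\log n\log(nL),
\]
respectively. Both bounds follow.
\end{proof}

If $kL\le t\le(k+1)L$, then $0\le\log Z(0,t)-\log Z(0,kL)\le A_{k+1}+G(0,(k+1)L)$. For fixed $L$, the right-hand side is $O(\log t)$ in $L^2(\p)$. Lemma \ref{lem:blocks} therefore gives
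\begin{equation}\label{eq:var}
\limsup_{t\to\infty}\frac{\big|\sqrt{\Var\log Z(0,t)}-\sqrt{\Var S_{\lfloor t/L\rfloor}}\big|}{\sqrt t}\le C\frac{\log L}{\sqrt L}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:poisson}i) and ii)}

The function $g$ is superadditive and $g(1)>0$, so $g(t)/t$ converges to $\gamma=\sup_tg(t)/t>0$. By Lemma \ref{lem:blocks}, $g(nL)\le ng(L)+Cn\log L$. Dividing by $n$ and letting $n\to\infty$ shows that $\gamma L\le g(L)+C\log L$.

By \eqref{eq:var}, all limit points of $\sqrt{v(t)/t}$ lie within $C\log L/\sqrt L$ of $\sqrt{v(L)/L}$. As $L$ is arbitrary, $v(t)/t$ has a finite limit $\tau^2$.

We next show that $\tau>0$. Given $N(0,t)=n$, the intervals in $[0,t]$ are independent and uniform, so the conditional mean $g_n$ of $\log Z_t$ does not depend on $t$. Thus
\begin{equation}\label{eq:series}
g(t)=\e^{-t^2/2}\sum_{n\ge0}\frac{(t^2/2)^n}{n!}\,g_n,\qquad0\le g_n\le n\log(1+K).
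\end{equation}
Differentiating gives $\Cov(\log Z_t,N(0,t))=tg'(t)/2$. Write $N(0,t)=N_-+N_+$, where $N_+$ counts the intervals longer than $\ell$. By the Mecke equation \cite[Theorem 4.1]{LP}, $\Cov(\log Z_t,N_+)$ is the integral, over such intervals $I\subset[0,t]$, of the expected increase of $\log Z_t$ when $I$ is added. Lemmas \ref{lem:det}ii) and \ref{lem:basic}iii) bound this increase by $C\e^{-c|I|}$. We can therefore fix $\ell$ such that $\Cov(\log Z_t,N_+)\le\gamma t/8$ for all $t$.

Since $g(t)/t\to\gamma$, there are arbitrarily large $t$ with $g'(t)\ge\gamma/2$. For these, $\Cov(\log Z_t,N_-)\ge\gamma t/8$, while $\Var N_-\le\ell t$. The Cauchy--Schwarz inequality gives $\tau^2\ge\gamma^2/(64\ell)>0$, and i) is proved.

For ii), fix $L$ and let $k=\lfloor t/L\rfloor$. By monotonicity,
\[
\bar S_k+\bar\Delta_k+g(kL)\le\log Z_t\le\bar S_k+A_{k+1}+\bar\Delta_{k+1}+g((k+1)L).
\]
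The $A_i$ are i.i.d.\ with exponential moments, so $A_{k+1}=O(\log t)$ a.s. Using i), we get
\begin{equation}\label{eq:approx}
|\log Z_t-\gamma t-\bar S_k|\le|\bar\Delta_k|+|\bar\Delta_{k+1}|+O(\log t)\quad\text{a.s.}
\end{equation}
Donsker's theorem and the Hartman--Wintner law apply to $\bar S_{\lfloor t/L\rfloor}$, with variance $v(L)/L$ per unit of time. By Lemma \ref{lem:blocks},
\[
\limsup_{T\to\infty}T^{-1/2}\,\E\max_{k\le T/L+1}|\bar\Delta_k|\le C\frac{\log L}{\sqrt L},\qquad\limsup_{t\to\infty}\frac{|\bar\Delta_{\lfloor t/L\rfloor}|}{\sqrt{t\log\log t}}\le C\frac{\log L}{\sqrt L}\quad\text{a.s.}
\]
The second bound follows from the tail estimate in \eqref{eq:subg} and the Borel--Cantelli lemma along $n=2^m$. As $L\to\infty$, these bounds vanish and $v(L)/L\to\tau^2$. Both assertions in ii) now follow from \eqref{eq:approx}, the first one by \cite[Theorem 3.2]{Bi}.\qed

\subsection{An additive martingale and the proof of Proposition \ref{prop:poisson}iii)}

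Reveal the intervals in the order of their right endpoints. When $(s,t)$ appears with weight $\xi$, the process $Z$ jumps at time $t$ by $\xi Z_s$. In the formulas below, $\xi$ is independent of $Z$. The compensation formula gives
\begin{equation}\label{eq:forward}
g(T)=\int_0^T\!\!\dd r\int_r^T\E\log\Big(1+\xi\frac{Z_{t-r}}{Z_t}\Big)\dd t .
\end{equation}
For fixed $r$, since $g(t)\sim\gamma t$,
\begin{equation}\label{eq:avg}
\frac1{T-r}\int_r^T\E\log\frac{Z_{t-r}}{Z_t}\dd t=\frac1{T-r}\Big(\int_0^rg-\int_{T-r}^Tg\Big)\longrightarrow-\gamma r .
\end{equation}
The map $u\mapsto\E\log(1+\xi\e^u)$ is convex. Divide \eqref{eq:forward} by $T$, apply Jensen's inequality to the average over $t$ and over $Z$, and then use Fatou's lemma in $r$. We obtain
\[
\gamma\ge\int_0^\infty\E\log(1+\xi\e^{-\gamma r})\dd r=\frac{\D}{\gamma},
\]
which is the first inequality.

For the second, set
\[
M_t=Z_t+\sqrt{m_1}\int_0^tZ_s\dd s .
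\]
The drift of $Z$ is $m_1\int_0^tZ_s\dd s$, so the drift of $M$ is $\sqrt{m_1}M_t$. Hence $\e^{-\sqrt{m_1}t}M_t$ is a martingale, the analogue of the additive martingale in \cite{PdV}. With $\psi(z)=z-\log(1+z)\ge0$, the compensation formula gives
\begin{equation}\label{eq:logM}
\E\log M_T=\sqrt{m_1}\,T-\int_0^T\!\!\dd r\int_r^T\E\psi\Big(\xi\frac{Z_{t-r}}{M_t}\Big)\dd t .
\end{equation}
As $Z_T\le M_T\le(1+\sqrt{m_1}T)Z_T$, the left-hand side is asymptotic to $\gamma T$. In particular $\gamma\le\sqrt{m_1}$.

Let $J_t=\int_0^tZ_s\dd s/Z_t$, so that $M_t/Z_t=1+\sqrt{m_1}J_t$. By concavity, $\log(1+\xi w)\ge w\log(1+\xi)$ for $w\in[0,1]$. Thus \eqref{eq:forward} yields $\kappa\int_0^T\E J_t\dd t\le g(T)\le\sqrt{m_1}\,T$. By Jensen's inequality and \eqref{eq:avg},
\[
\liminf_{T\to\infty}\frac1{T-r}\int_r^T\E\log\frac{Z_{t-r}}{M_t}\dd t\ge-\gamma r-\log\Big(1+\frac{m_1}{\kappa}\Big)=-\gamma r+\log y .
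\]
The map $u\mapsto\E\psi(\xi\e^u)$ is increasing and convex. Treating \eqref{eq:logM} as we treated \eqref{eq:forward}, we find
\[
\sqrt{m_1}-\gamma\ge\int_0^\infty\E\psi(y\xi\e^{-\gamma r})\dd r=\frac1\gamma\,\E[y\xi-\Phi(y\xi)].
\]
This completes the proof.\qed

\section{The link with Ulam's sequence}\label{sec:link}

We now show that the two configurations can be made to agree closely.

\begin{proposition}\label{prop:coupling}
The two configurations can be constructed on one probability space, together with variables $\eta_k\ge0$, so that $\E\eta_k\le C\log^4(k+2)/(k+1)$ and
\[
\big|\log\hat Z(x_i,x_n)-\log Z(x_i,x_n)\big|\le\sum_{k=i}^{n-1}\eta_k\qquad\text{for all }0\le i\le n .
\]
\end{proposition}
\begin{proof}
Let $Q_k=(x_k,x_{k+1})$ and $\delta_k=|Q_k|$. For $k\ge1$ we have $(k+1)^{-1/2}\le\delta_k\le k^{-1/2}$. A Poisson interval has \emph{type} $(j,k)$ if its left endpoint is in $Q_j$ and its right endpoint is in $Q_k$. We give $\hat I_k$ the type $(\U[k+1],k)$. In both configurations, an interval of type $(j,k)$ lies in $[x_i,x_n]$ if and only if $i\le j$ and $k<n$.

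The intervals whose type has second coordinate $k$ form \emph{column} $k$. The columns are independent and their expected sizes are bounded. Put $\rho_k=\log^2(k+2)$. Call the type $(j,k)$ \emph{short} if $k\ge1$ and $k-j\le\min(k/2,\rho_k\sqrt k)$, and \emph{long} otherwise.

\smallskip\noindent\emph{Step 1: the coupling.} Each short type in column $k$ occurs with probability $1/k$ in the memory configuration. The total $p_k$ of these probabilities is at most $2\rho_k/\sqrt k$. The Poisson mean $\mu_{j,k}$ of a short type with $j<k$ is $\delta_j\delta_k\in[1/(k+1),1/j]$, so $|\mu_{j,k}-1/k|\le2(k-j)/k^2$. Also $\mu_{k,k}\le1/k$.

Compare both families with independent Poisson counts of mean $1/k$. This shows that the total variation distance between the two families of short types in column $k$ is at most
\[
p_k^2+\sum_{j:\,(j,k)\text{ short}}|\mu_{j,k}-1/k|\le C\rho_k^2/k .
\]
Independently for each $k$, we couple the columns so that, outside an event of at most this probability, they have the same short types with the same weights. On this \emph{success} event, each of the two columns has at most one short interval.

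\smallskip\noindent\emph{Step 2: short intervals.} In either configuration, call a short interval of column $k$ \emph{good} if the coupling of column $k$ succeeded and no short Poisson interval has type $(k,k')$ with $k'>k$. The good intervals of the two configurations are in a bijection that preserves types and weights.

Take two good intervals, of types $(j,k)$ and $(j',k')$ with $k<k'$. Then $j'\ne k$, so in both configurations they are disjoint exactly when $j'>k$. The good intervals of the two configurations therefore have the same sum over chains in $[x_i,x_n]$.

The expected number of short intervals of column $k$ that are not good is at most $C\rho_k^2/k$. Indeed, a failed coupling contributes at most twice its probability, plus $(\sum_j\mu_{j,k})^2\le C\rho_k^2/k$ for the event that there are several short Poisson intervals. Moreover, the expected number of short Poisson intervals of types $(k,k')$, $k'>k$, is at most $C\rho_k/\sqrt k$. These are independent of column $k$, which contains at most $C\rho_k/\sqrt k$ short intervals on average. By Lemma \ref{lem:det}ii), removing one interval lowers $\log Z$ by at most $\log(1+K)$.

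\smallskip\noindent\emph{Step 3: long intervals.} In either configuration, let $Z^\circ$ be the sum over chains of short intervals. By Lemma \ref{lem:det}ii), removing all long intervals from a window lowers $\log Z$ by at most the sum of $K/Z^\circ(I)$ over those intervals.

An interval of type $(j,k)$, $j<k$, contains $(x_{j+1},x_k)$, whose length is at least $(k-j-1)/\sqrt k$. This has two consequences. First, outside finitely many columns, all intervals of length at most $8$ are short. Lemma \ref{lem:basic} then gives $\E[1/Z^\circ(a,b)]\le C\e^{-c(b-a)}$. Second, if $k$ is large and $(j,k)$ is long, then $x_k-x_{j+1}\ge\rho_k-1$. As $Z^\circ(x_{j+1},x_k)$ is independent of column $k$, the sum of $K/Z^\circ(I)$ over the long intervals of that column has mean at most $C\e^{-c\rho_k}\le C/(k+1)$.

\smallskip
Let $\eta_k$ be the total cost attributed to column $k$ in Steps 2 and 3, in the two configurations together. Passing from all intervals to the short ones, and then to the good ones, proves the proposition.
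\end{proof}

\begin{corollary}\label{cor:coupling}
\begin{enumerate}
\item Under this coupling, $\log X_n-\log Z_{2\sqrt n}$ is $o(\log^6n)$ a.s.\ and $O(\log^5n)$ in $L^1(\p)$.
\item For fixed $L$, as $a\to\infty$, $\log\hat Z(a,a+L)$ converges to $\log Z_L$ in law, together with all moments and exponential moments.
\end{enumerate}
\end{corollary}
\begin{proof}
For i), take $i=0$ in Proposition \ref{prop:coupling}. The series $\sum_k\eta_k/\log^6(k+2)$ has finite mean, so Kronecker's lemma gives the almost sure bound. The $L^1$ bound is immediate.

For ii), let $x_i$ and $x_n$ be the first and last grid points in $[a,a+L]$. Then $\hat Z(a,a+L)=\hat Z(x_i,x_n)$, and $Z(a,a+L)=Z(x_i,x_n)$ with probability at least $1-L(\delta_{i-1}+\delta_n)$. Since $n-i=O(\sqrt i)$, we have $\E\sum_{k=i}^{n-1}\eta_k\to0$. This gives convergence in law. The remark after Lemma \ref{lem:basic} provides uniform integrability.
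\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:growth}}

Under \eqref{eq:B}, Proposition \ref{prop:poisson} and Corollary \ref{cor:coupling}i) give the almost sure convergence with $\lambda=2\gamma$, together with
\begin{equation}\label{eq:bounds}
\lambda\ge2\sqrt\D\qquad\text{and}\qquad\lambda(2\sqrt{m_1}-\lambda)\ge4\,\E[y\xi-\Phi(y\xi)].
\end{equation}

For general $\xi$ and $K\ge0$, let $X^{(K)}\le X$ be the sequence with echoes $\xi_n\1_{\xi_n\le K}$. Let $\lambda_K$ be its growth constant, with $\lambda_K=0$ if these echoes vanish. Define $\lambda$ as the increasing limit of $\lambda_K$. Then $\liminf_nn^{-1/2}\log X_n\ge\lambda\ge2\sqrt\D$ a.s., which settles the case $\D=\infty$.

Assume that $\D<\infty$ and fix $\varepsilon>0$. A chain in $[0,x_n]$ is the union of a chain with weights at most $K$ and a chain with weights above $K$. The latter has total length at most $x_n$. Therefore
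\[
\log X_n\le\log X_n^{(K)}+\varepsilon x_n+\sum_{k<n}Y_k,\qquad Y_k=\1_{\xi_{k+1}>K}\log\big(1+\xi_{k+1}\e^{-\varepsilon|\hat I_k|}\big).
\]
The $Y_k$ are independent. Since $|\hat I_k|\ge(k+1-\U[k+1])/\sqrt{k+1}$, comparison with an integral gives
\[
\E[Y_k\mid\xi_{k+1}]\le\frac{\sqrt{k+1}}{\varepsilon k}\,\Phi(\xi_{k+1})\1_{\xi_{k+1}>K}.
\]
Let $V=\log(1+\xi)$, $V_k=\log(1+\xi_{k+1})\ge Y_k$ and $Y_k'=Y_k\1_{V_k\le\sqrt k}$. As $\E V^2<\infty$, almost surely $Y_k'=Y_k$ for all large $k$. Moreover,
\[
\sum_{k\ge1}\frac{\E[Y_k'^2]}{k}\le\frac2\varepsilon\,\E\Big[V\Phi(\xi)\sum_{k\ge1\vee V^2}k^{-3/2}\Big]\le\frac{6\D}{\varepsilon}.
\]
Kolmogorov's criterion shows that $\sum_{k<n}(Y_k'-\E Y_k')=o(\sqrt n)$ a.s. With $\D_K=\E[\Phi(\xi)\1_{\xi>K}]$, we conclude that
\[
\limsup_{n\to\infty}\frac{\log X_n}{\sqrt n}\le\lambda_K+\inf_{\varepsilon>0}\Big(2\varepsilon+\frac{2\D_K}{\varepsilon}\Big)=\lambda_K+4\sqrt{\D_K}\quad\text{a.s.}
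\]
Letting $K\to\infty$ proves the convergence, and the choice $K=0$ completes the proof of i).

If $m_1<\infty$, the second inequality in \eqref{eq:bounds} passes to the limit $K\to\infty$ by dominated convergence. Since $\Phi(z)<z$ for $z>0$, this proves ii).

If $\xi\equiv1$, then $2\sqrt\D=\pi/\sqrt3$ and $y=\log2/(1+\log2)>0.4$. The function $z-\Phi(z)=\sum_{j\ge2}(-z)^j/j^2$ is increasing on $[0,1]$, and its first four terms show that it exceeds $0.034$ at $z=0.4$. By \eqref{eq:bounds}, $(\lambda-1)^2<0.864<0.93^2$, which is iii).\qed

\subsection{Proof of Theorem \ref{thm:fluct}}

Set $\sigma^2=2\tau^2$. Parts i) and ii), and the estimate of the mean, follow from Proposition \ref{prop:poisson} with $T=2\sqrt n$ and Corollary \ref{cor:coupling}i). For the variance, Corollary \ref{cor:coupling}ii) gives $\Var\hat S_k/k\to v(L)$. Applying \eqref{eq:var} to the memory configuration and letting $L\to\infty$, we get $\Var\log\hat Z(0,t)\sim\tau^2t$. Now take $t=2\sqrt n$.\qed

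\subsection{Proof of Theorem \ref{thm:moments}}

Let $\Gamma_L(q)=L^{-1}\log\E Z_L^q$, a smooth convex function of $q\in\R$. By Lemmas \ref{lem:det}i) and \ref{lem:basic}i), $L\,\Gamma_L(q)$ is superadditive in $L$ for $q\ge0$ and subadditive for $q\le0$. Hence $\Gamma(q)=\lim_{L\to\infty}\Gamma_L(q)$ exists. It is at least $\gamma q$ by Jensen's inequality. It is finite by Lemma \ref{lem:blocks}, \eqref{eq:subg} and the Cauchy--Schwarz inequality. Thus $\Gamma$ is convex and continuous, and the convergence is locally uniform.

Fix $L\ge2$. With $k=\lfloor t/L\rfloor$, write $F_t=\log\hat Z(0,t)=\hat S_k+R_t$, so that $0\le R_t\le\hat\Delta_{k+1}+\hat A_{k+1}$. Corollary \ref{cor:coupling}ii) and Lemma \ref{lem:blocks} give, for $q\in\R$ and $\theta\ge0$,
\begin{equation}\label{eq:mgf}
\lim_{t\to\infty}\frac1t\log\E\e^{q\hat S_k}=\Gamma_L(q),\qquad\limsup_{t\to\infty}\frac1t\log\E\e^{\theta R_t}\le\varepsilon_L(\theta):=C(\theta+\theta^2)\frac{\log^2L}{L}.
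\end{equation}
Let $p,p'>1$ be conjugate exponents. By H\"older's inequality, every limit point of $t^{-1}\log\E\e^{qF_t}$ lies between
\[
p\,\Gamma_L(q/p)-p\,\varepsilon_L(p'|q|)\qquad\text{and}\qquad p^{-1}\Gamma_L(pq)+\varepsilon_L(p'|q|).
\]
Let $L\to\infty$ and then $p\downarrow1$. We find that $t^{-1}\log\E\e^{qF_t}\to\Gamma(q)$, so $\Lambda$ exists and equals $2\Gamma$.

\smallskip\noindent\emph{Proof of i).} In the Poisson configuration, $\Gamma(q)-\gamma q=\lim_k(kL)^{-1}\log\E\e^{q(\bar S_k+\bar\Delta_k)}$. Let $\Gamma^0_L(q)=\Gamma_L(q)-qg(L)/L$. H\"older's inequality, Lemma \ref{lem:blocks} and \eqref{eq:subg} give
\[
p\,\Gamma^0_L(q/p)-Cp'q^2\frac{\log^2L}{L}\le\Gamma(q)-\gamma q\le p^{-1}\Gamma^0_L(pq)+Cp'q^2\frac{\log^2L}{L}.
\]
We have $\Gamma^0_L(q)/q^2\to v(L)/(2L)$ as $q\to0$. Divide by $q^2$ and let $q\to0$, $L\to\infty$ and $p\downarrow1$, in this order. This proves the expansion.

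By convexity, $\Lambda(q)/q$ is non-decreasing. If it took the same value at two points, $\Lambda$ would be linear on a non-trivial interval containing $0$. This is excluded because $\sigma>0$.

\smallskip\noindent\emph{Proof of ii).} We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. A limiting logarithmic moment generating function that is finite on $\R$ yields the large deviation upper bound, with its Legendre transform as good rate function. If it is also differentiable, the lower bound holds as well. By the above, $F_t/t$ satisfies the upper bound with speed $t$ and rate $\Gamma^*$, and $\hat S_k/t$ satisfies both bounds with rate $\Gamma_L^*$.

For the missing lower bound, fix $x$ with $\Gamma^*(x)<\infty$ and fix $\delta>0$. By the minimax theorem,
\[
I_L:=\inf_{|z-x|\le\delta}\Gamma_L^*(z)=\sup_{q\in\R}\{qx-\delta|q|-\Gamma_L(q)\}.
\]
The concave functions in braces vanish at $0$. They converge locally uniformly to a function bounded above by $\Gamma^*(x)-\delta|q|$. For large $L$, their suprema are therefore attained in a fixed compact set, and $\limsup_LI_L\le\Gamma^*(x)$. Now
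\[
\p(|F_t/t-x|<3\delta)\ge\p(|\hat S_k/t-x|<2\delta)-\p(R_t\ge\delta t).
\]
The first term on the right is at least $\e^{-tI_L+o(t)}$. By \eqref{eq:mgf}, the second is at most $\e^{-t(\theta\delta-\varepsilon_L(\theta))+o(t)}$. If $\theta\delta>\Gamma^*(x)+1$, the second term is negligible for every large $L$. Letting $L\to\infty$ gives
\[
\liminf_{t\to\infty}\frac1t\log\p(|F_t/t-x|<3\delta)\ge-\Gamma^*(x).
\]
Finally, take $t=2\sqrt n$ and note that $2\Gamma^*(x/2)=\Lambda^*(x)$.\qed

\section{A combinatorial description of the constants}\label{sec:constants}

In Ulam's case, $\lambda$ and $\sigma$ also govern a counting problem. Take $n$ intervals whose $2n$ endpoints are independent and uniform on $[0,1]$, as in \cite{JSW}. Let $H_n$ be the number of independent sets of their intersection graph, including the empty set. The law of $H_n$ depends only on a uniform perfect matching of $2n$ ordered points, so each $\E\log H_n$ is a finite explicit sum.

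\begin{proposition}
Let $\xi\equiv1$.
\begin{enumerate}
\item For $t\ge2$,
\[
0\le\lambda-\frac2t\,\e^{-t^2/2}\sum_{n\ge0}\frac{(t^2/2)^n}{n!}\,\E\log H_n\le C\frac{\log t}{t}.
\]
\item $(n/2)^{-1/4}\big(\log H_n-\lambda\sqrt{n/2}\big)$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Independent sets are chains, so $g_n=\E\log H_n$ in \eqref{eq:series}. Part i) is then Proposition \ref{prop:poisson}i).

Let $t_1<t_2<\cdots$ be the right endpoints of the Poisson intervals. Given $t_{n+1}$, the first $n$ intervals form an independent uniform sample of subintervals of $[0,t_{n+1}]$. Hence $H_n$ has the law of $Z_{t_n}$. The variable $t_n^2/2$ is Gamma$(n,1)$, so $t_n-\sqrt{2n}$ is tight. Part ii) follows from the functional convergence in Proposition \ref{prop:poisson}ii).
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:basic}}\label{app}

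The restriction of either configuration to $[a,b]$ is determined by the intervals with right endpoint in $(a,b]$. This gives i).

For the Poisson configuration, $N(a,b)$ is Poisson with mean $(b-a)^2/2$, which gives ii). For the memory configuration, $\hat N(a,b)$ is a sum of independent indicators, indexed by the $k\ge1$ with $a\le x_k$ and $x_{k+1}\le b$. The $k$-th one has mean $n_k/k$, where $n_k=\#\{1\le j\le k:x_j\ge a\}$ satisfies
\[
0\le n_k-\tfrac14(x_k-a)(x_k+a)\le1 .
\]
If $b-a\ge1$, then $n_k/k\le2(b-a)/\sqrt k\le2\sqrt2\,(b-a)(x_{k+1}-x_k)$. Summing over $k$ gives $\E\hat N(a,b)\le3(b-a)^2$, and ii) follows.

For iii), take $b=a+8$ and keep only the $k$ with $x_k\ge a+4$. For these, $n_k/k\ge2/\sqrt k\ge2(x_{k+1}-x_k)$. The grid spacings beyond $x_1$ are smaller than $1$, so $\E\hat N(a,a+8)\ge4$. Thus, in both configurations, the window $[a,a+8]$ is empty with probability at most $\e^{-4}$. The weights are independent of the positions, so
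\[
\E[1/Z(a,a+8)]\le\e^{-4}+(1-\e^{-4})\,\E[1/(1+\xi)]<1 .
\]
The exponential bound follows by applying i) and Lemma \ref{lem:det}i) to $\lfloor(b-a)/8\rfloor$ consecutive windows of length $8$.\qed

\end{document}
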